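# State-dependent atom loss in Dicke superradiance: A uniform pulse law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom loss competes with the buildup of a superradiant burst and can destroy the quadratic growth of its peak with the emitter number $N$. Niehof, Bassler, and Genes recently obtained three scaling laws for this competition from a matching ansatz. Their laws assume equal loss rates for the two internal states and do not join at the regime boundaries. Here we prove one formula for the whole ensemble-averaged pulse, with independent excited- and ground-state loss rates $r_{\rm e}$ and $r_{\rm g}$. Its error relative to the peak vanishes as a power of $N$, uniformly in time and across the quadratic, subquadratic, and linear regimes. With $\Gamma$ the single-emitter decay rate and $\beta=r_{\rm g}/(\Gamma N)<1$, quadratic scaling ends at $r_{\rm e}\ln N/(\Gamma N)=1-\beta+\beta\ln\beta$. We determine the prefactors on both sides of this boundary and, for $\beta>0$, a peak proportional to $N^2\ln\ln N/\ln N$ on it. For equal rates, we prove the three known laws and the crossovers between them. Finally, thermal number fluctuations with mean $\bar N$ remove the transition and give a peak proportional to $\bar N^2/\ln\bar N$.

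## I. Introduction

A fully inverted ensemble of $N$ emitters coupled to a common reservoir radiates a pulse of height proportional to $\Gamma N^2$ after a delay $\ln N/(\Gamma N)$ [1,2]. Atoms that leave during this delay reduce the available gain. Niehof, Bassler, and Genes [3] showed that, when both internal states are lost at the same rate $r$, the outcome is controlled by $r\ln N/(\Gamma N)$. Related scaling laws for local decoherence were derived in Ref. [4].

The laws of Ref. [3] follow from matching a linear stochastic stage to a mean-field solution, and are supported by Monte Carlo data. They come without an error bound and, as the authors point out, are not uniform near the critical point or at the crossover to linear scaling. Unequal rates are not treated, and the combined effect of loss and number fluctuations is not worked out. The closest rigorous result is that of Malz, Trivedi, and Cirac [5]. It covers pure superradiance and local decay at a fixed rate, which leaves the leading peak intensity unchanged.

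Here we prove a pulse law that remains valid when loss changes the power of $N$. We then use it to obtain the scaling of the peak for unequal rates, the crossover functions for equal rates, and the emission of ensembles with broad number distributions. The results are stated in the main text and proved in the appendices.

## II. Short review of superradiance with atom loss

In the Schwinger-boson representation, the master equation is

$$
\frac{d\hat\rho}{dt}=\Gamma\,\mathcal D[\hat a_{\rm g}^\dagger\hat a_{\rm e}]\hat\rho+r_{\rm e}\mathcal D[\hat a_{\rm e}]\hat\rho+r_{\rm g}\mathcal D[\hat a_{\rm g}]\hat\rho, \tag{1}
$$

where $\mathcal D$ is the Lindblad dissipator. The microscopic derivation in Ref. [3] treats the two loss terms separately, so it also applies when $r_{\rm e}\ne r_{\rm g}$. We start from $N$ excited atoms and define

$$
\tau=\Gamma Nt,\qquad \varepsilon=\frac{r_{\rm e}}{\Gamma N},\qquad \beta=\frac{r_{\rm g}}{\Gamma N},\qquad x=e^{-\varepsilon\tau}.
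$$

A dot denotes $d/d\tau$. For $m$ excited and $k$ ground-state atoms, let $s=m/N$ and $\kappa=k+1$. The density matrix stays diagonal, and its populations form a Markov chain starting at $s=\kappa=1$:

| Process | Change of $(s,\kappa)$ | Rate per unit $\tau$ |
|---|---|---|
| Collective emission | $(-1/N,\,+1)$ | $s\kappa$ |
| Excited-state loss | $(-1/N,\,0)$ | $\varepsilon Ns$ |
| Ground-state loss | $(0,\,-1)$ | $\beta(\kappa-1)$ |

The intensity is $I(t)=\Gamma N\,\mathbb E[s\kappa]$, and its peak is $I_{\max}=\sup_t I(t)$.

For equal rates and fixed $g=\varepsilon\ln N$, the result of Ref. [3] is

$$
I_{\max}\sim\begin{cases}
c_0(1-g)^2\,\Gamma N^2,& g<1,\\
0.3891\,\Gamma N^2/\ln^2N,& g=1,\\
(2g/e)^2\,\Gamma N^{1+1/g}/\ln^2N,& g>1.
\end{cases} \tag{2}
$$

Here $\sim$ means that the ratio tends to one, and

$$
F(z)=\int_0^\infty e^{-w}\frac{wz}{(1+wz)^2}\,dw,\qquad c_0=\max_{z>0}F(z)\approx0.1957. \tag{3}
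$$

Both decimal constants are quoted from Ref. [3].

## III. Uniform pulse law: Independent loss rates

Describing superradiance by classical trajectories with a random seed goes back to Degiorgio and to Haake and Glauber [6]. Our chain is also an epidemic model of Kermack–McKendrick type [7], with excited atoms as susceptibles and ground-state atoms as infectives. For such models, a rigorous passage from a branching process to a deterministic flow was given in Ref. [8]. We follow this two-stage strategy, which is also that of Ref. [5]. The additional difficulty here is that the gain changes by order one during amplification and may vanish just as the burst forms.

For each $w>0$, let $(s_w,\kappa_w)$ solve

$$
\dot s_w=-\frac{s_w\kappa_w}{N}-\varepsilon s_w,\qquad
\dot\kappa_w=(s_w-\beta)\kappa_w+\beta w, \tag{4}
$$

with $s_w(0)=1$ and $\kappa_w(0)=w$. These are the mean-field equations with the Bose factor $k+1$ replaced by $k+w$. Define

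$$
\bar I(t)=\Gamma N\int_0^\infty e^{-w}s_w\kappa_w\,dw. \tag{5}
$$

Our main result, proved in Apps. A and B, is the following. *There is an absolute constant $N_0$ such that, for all $N\ge N_0$ and all $\varepsilon,\beta\ge0$ with*

$$
\max\{\varepsilon,\,1-\beta\}\ge(\ln N)^{-2}, \tag{6}
$$

*the exact intensity obeys*

$$
\sup_{t\ge0}|I(t)-\bar I(t)|\le N^{-1/13}\,I_{\max}. \tag{7}
$$

The error is measured against the actual peak, whether that is of order $N^2$, of order $N$, or in between. Condition (6) holds for every choice of equal rates. It fails only when excited-state loss is very weak and $r_{\rm g}$ is close to or above $\Gamma N$. We have not optimized the exponent $1/13$ or evaluated $N_0$.

## IV. Large-$N$ scaling of the peak

### A. Phase boundary and scaling laws

A macroscopic burst requires an integrated net gain of about $\ln N$, a criterion used for local decoherence in Ref. [4]. In our model the net gain is $x-\beta$. Its integral up to the time at which it vanishes is $h(\beta)/\varepsilon$, where

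$$
h(\beta)=1-\beta+\beta\ln\beta,\qquad h(0)=1.
$$

To state the prefactors, for $0\le b\le1$ consider the solution of

$$
\frac{d\sigma}{d\eta}=-[b+(1-b)\sigma]\,Y,\qquad \frac{dY}{d\eta}=\sigma Y \tag{8}
$$

with $\sigma\to1$ and $Ye^{-\eta}\to1$ as $\eta\to-\infty$. Set

$$
p_b=-\frac{d\sigma}{d\eta},\qquad c(b)=\max_\eta\int_0^\infty e^{-w}p_b(\eta+\ln w)\,dw .
$$

Up to shifts of $\eta$, one has $p_0=\frac14\operatorname{sech}^2(\eta/2)$ and $p_1=\frac12\operatorname{sech}^2(\eta/2)$. Hence $c(0)=c_0$ and $c(1)=2c_0$.

Now let $N\to\infty$ with $\varepsilon\to0$, $\varepsilon\ln N\to g\in[0,\infty]$, and $\beta\to\beta_0\in[0,1)$. Appendix C establishes three regimes.

1. **Quadratic regime, $g<h(\beta_0)$.** Let $s_0\in(\beta_0,1]$ solve $1-s_0+\beta_0\ln s_0=g$. This is the excited fraction left when the burst starts, and
$$
I_{\max}\sim c(\beta_0/s_0)\,(s_0-\beta_0)^2\,\Gamma N^2. \tag{9}
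$$

2. **Critical line.** For fixed $0<\beta<1$ and $\varepsilon=h(\beta)/\ln N$,
$$
I_{\max}\sim4c_0\,\beta h(\beta)\,\Gamma N^2\,\frac{\ln\ln N}{\ln N}. \tag{10}
$$

3. **Loss-dominated regime, $g>h(\beta_0)$.** Here
$$
I_{\max}\sim\frac{\Gamma N}{1-\beta_0}\exp\!\left[\frac{h(\beta+\varepsilon)}{\varepsilon}\right]. \tag{11}
$$

The two loss channels therefore act on different scales. Excited-state loss alone ends quadratic scaling at $r_{\rm e}\sim\Gamma N/\ln N$. Ground-state loss alone preserves it at any fixed $\beta<1$.

With $\varepsilon=g/\ln N$, two special cases of Eq. (11) are

$$
I_{\max}\sim\begin{cases}
\dfrac{\beta}{1-\beta}\,\Gamma N^{1+h(\beta)/g},& \beta\in(0,1)\text{ fixed},\ g>h(\beta),\\[3mm]
\left[\dfrac{(1+\chi)g}{e\ln N}\right]^{1+\chi}\Gamma N^{1+1/g},& \chi=r_{\rm g}/r_{\rm e}\text{ fixed},\ g>1.
\end{cases} \tag{12}
$$

The power of the logarithm thus varies continuously with the ratio of the rates. At equal rates, Eqs. (9) and (12) prove the first and third lines of Eq. (2).

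### B. Strong loss

For every $N$ and $r_{\rm g}$, App. D gives

$$
\frac{dI}{dt}\le[\Gamma(N-2)-r_{\rm e}]\,I, \tag{13}
$$

with equality at $t=0$. Hence $I_{\max}=\Gamma N$ if and only if $r_{\rm e}\ge\Gamma(N-2)$. This turns the initial-slope criterion of Ref. [3] into a statement about all times.

Loss from the final mode is known to produce a threshold in matter-wave superradiance [9]. Here the threshold is $\beta=1$. For fixed $\beta>1$ and $\varepsilon\to0$, we find

$$
I_{\max}\sim\frac{\beta}{\beta-1}\,\Gamma N. \tag{14}
$$

At $\beta=1$ and $\varepsilon=0$, a different power appears:

$$
\frac34-o(1)\le\frac{I_{\max}}{\Gamma N^{4/3}}\le\frac32+o(1). \tag{15}
$$

The underlying ground-state population of order $N^{1/3}$ is the scale familiar from critical epidemics [10]. Equations (14) and (15) are also proved in App. D and do not require condition (6).

### C. Crossover functions at equal rates

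For $r_{\rm e}=r_{\rm g}=r$, Eq. (4) can be integrated. We show in App. E that, uniformly in $r\ge0$ and $t\ge0$,

$$
I(t)=\Gamma N^2x^2F(z)+\Gamma Nx\int_0^\infty\frac{we^{-w}}{1+wz}\,dw+O(N^{-1/13}I_{\max}), \tag{16}
$$

where $x=e^{-rt}$ and

$$
z(t)=\Gamma\int_0^t\exp\!\left[\Gamma N\int_{t'}^te^{-rt''}dt''\right]dt' .
$$

The first term has the form of the ansatz in Ref. [3]. The full expression for $z$ and the second term extend it to arbitrarily strong loss.

Write $a=\Gamma N/r$. In the critical window $a=\ln N+y$, with $y$ fixed,

$$
I_{\max}\sim\frac{\Gamma N^2}{\ln^2N}\,\max_{\xi>0}\ \xi^2F(e^{y-\xi}). \tag{17}
$$

The case $y=0$ proves the middle line of Eq. (2). At fixed $a$, the crossover to linear scaling is

$$
I_{\max}\sim\Gamma N\max_{0<x\le1}\left[x+ax^2e^{-ax}\int_x^1\frac{e^{a\xi}}{\xi}\,d\xi\right]. \tag{18}
$$

## V. Number fluctuations combined with loss

For an initial number distribution $P_N$, the intensity is the mixture $I(t)=\sum_NP_NI_N(t)$ of the fixed-$N$ traces [3]. Different sectors lie in different scaling regimes, so evaluating this sum requires a uniform estimate such as Eq. (16).

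Consider distributions whose width is comparable to their mean $\bar N$. Precisely, with $\nu=N/\bar N$, assume that:

- $\bar NP_N-f(\nu)\to0$ uniformly on compact subsets of $\nu>0$, for a continuous function $f$;
- $\bar NP_N\le C(1+\nu)^{-5}$ for a constant $C$.

Take equal rates $r=g\Gamma\bar N/\ln\bar N$ with fixed $g\ge0$. Appendix F shows that, uniformly in $t>0$,

$$
I(t)=\frac{\Gamma\bar N^2}{\ln\bar N}\Big[\nu_t(\nu_t-g)^2f(\nu_t)+o(1)\Big],\qquad
\frac1{\nu_t}=\frac{\Gamma\bar N}{\ln\bar N}\int_0^te^{-rt'}dt'. \tag{19}
$$

Each time selects the sectors that burst at that time. The averaged trace is therefore a direct image of $f$ on $\nu>g$.

The thermal distribution satisfies the assumptions with $f(\nu)=e^{-\nu}$. Maximizing Eq. (19) gives

$$
I_{\max}\sim\nu_*(\nu_*-g)^2e^{-\nu_*}\frac{\Gamma\bar N^2}{\ln\bar N},\qquad
\nu_*=\frac{g+3+\sqrt{g^2+2g+9}}2. \tag{20}
$$

The prefactor is positive and analytic for all $g\ge0$, so the transition at $g=1$ disappears. Moreover, Ref. [3] found that at $\bar N=20$ the loss-free thermal peak exceeds that of narrow distributions. Equation (20) shows that it falls below the Fock-state peak at sufficiently large $\bar N$.

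## VI. Conclusions

We have proved that mean-field trajectories with an exponentially distributed seed reproduce the superradiant pulse under state-dependent atom loss, with vanishing error relative to the peak. This establishes the scaling laws of Ref. [3], connects them, and extends their critical point to the line $g=1-\beta+\beta\ln\beta$. It also determines the large-$\bar N$ trace for broad number distributions.

Outside condition (6), we have determined only the peak in the cases (14) and (15), and the sharp constant at $\beta=1$ remains open. Apart from Eq. (13), our bounds are asymptotic and do not certify accuracy at experimental atom numbers.

## Appendix A: Linear amplification stage

Throughout the appendices, $\ell=\ln N$, $T=\ell^8$, and $N$ is sufficiently large. The symbol $\lesssim$ denotes an inequality up to a factor $\ell^C$ with an absolute constant $C$, and $\|\cdot\|$ is the $L^2$ norm of a random variable. We write $J=I/(\Gamma N)$ and $\bar J=\bar I/(\Gamma N)$.

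Both $s$ and $s_w$ are nonincreasing. Equation (4) gives $s_w\le x$ and $\kappa_w\ge w$. It follows that $s_w+\kappa_w/N$ is nonincreasing, so $\kappa_w\le N+w$. Since also $\mathbb Es\le x$ and $\kappa\le N+1$,

$$
J,\ \bar J\le(N+1)\,x. \tag{A1}
$$

Define the undepleted amplifier by

$$
\dot u=(x-\beta)u+\beta,\qquad u(0)=1.
$$

Then $u\ge1$ and $\dot u\le xu$. The propagator $K(\tau,\tau')=\exp\int_{\tau'}^\tau(x-\beta)$ satisfies $K(\tau,\tau')u(\tau')\le u(\tau)$.

### 1. Moments

The generator $\mathcal L$ of the chain gives

$$
\mathcal L\kappa=(s-\beta)\kappa+\beta,\qquad
\mathcal L[\kappa(\kappa+1)]=2(s-\beta)\kappa(\kappa+1)+4\beta\kappa. \tag{A2}
$$

Emission only lowers $m$, so $m$ is stochastically dominated by a binomial variable with parameters $(N,x)$. With $\zeta=N^{-1/3}$, Hoeffding's inequality [11] yields $\mathbb P(s>x+\zeta)\le e^{-2N^{1/3}}$. Thus $\mathbb E[sX]\le(x+2\zeta)\mathbb EX$ for any random variable with $1\le X\le(N+2)^2$.

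Inserting this in Eq. (A2) and comparing differential equations gives

$$
\mathbb E\kappa\le e^{2\zeta\tau}u,\qquad \mathbb E[\kappa(\kappa+1)]\le2e^{4\zeta\tau}u^2.
$$

In particular, $\|\kappa\|\le2u$ on $[0,T]$.

Let $M$ be the martingale part of $s$. There are at most $N$ jumps of $s$, each of size $1/N$, so $\mathbb EM^2\le1/N$. Variation of constants gives

$$
x-s=\int_0^\tau e^{-\varepsilon(\tau-\tau')}\left(\frac{s\kappa}N\,d\tau'-dM\right),
$$

and therefore, at all times,

$$
\|x-s\|\le\frac1N\int_0^\tau\|\kappa\|\,d\tau'+N^{-1/2}. \tag{A3}
$$

### 2. Intensities

Fix $\tau\le T$, and put $U=\max_{[0,\tau]}u$ and $\Delta=U/N+N^{-1/2}$. By the Cauchy–Schwarz inequality,

$$
\mathbb E[|x-s|\kappa]\lesssim\Delta u\quad\text{on }[0,\tau]. \tag{A4}
$$

Since $u-\mathbb E\kappa=\int_0^\tau K\,\mathbb E[(x-s)\kappa]\,d\tau'$, we obtain $|u-\mathbb E\kappa|\lesssim\Delta u$ and hence $|J-xu|\lesssim\Delta u$.

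For the seeded trajectories, $wu-\kappa_w=\int_0^\tau K\,(x-s_w)\kappa_w\,d\tau'\ge0$. Consequently, at all times,

$$
0\le x-s_w\le\frac wN\int_0^\tau u\,d\tau',\qquad
0\le1-\frac{\kappa_w}{wu}\le\int_0^\tau(x-s_w)\,d\tau'. \tag{A5}
$$

Averaging over $w$ gives $|\bar J-xu|\lesssim\Delta u$.

Let $Q(\tau)=\max_{[0,\tau]}xu\ge1$. From $\dot u\le xu$ we have $U\le1+TQ$, so

$$
|J-xu|+|\bar J-xu|\lesssim\left(\frac QN+N^{-1/2}\right)Q,\qquad\tau\le T. \tag{A6}
$$

### 3. Thermal statistics

Let $\tilde\kappa$ start at $1$, increase at rate $x\tilde\kappa$, and decrease at rate $\beta(\tilde\kappa-1)$. This linear amplifier has the geometric law [12]

$$
\pi_q=u^{-1}(1-u^{-1})^{q-1},\qquad q\ge1,
$$

as substitution into its rate equation confirms. Couple $\kappa$ and $\tilde\kappa$ so that they jump together as long as possible. They separate at rate $|x-s|\kappa$. By Eq. (A4), the total variation distance obeys

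$$
d_{\rm TV}\big(\text{law of }\kappa(\tau),\,\pi\big)\lesssim\Delta U. \tag{A7}
$$

### 4. Proof of Eq. (7) for weak amplification

Condition (6) enters only through the following observation. If $\varepsilon<\ell^{-6}$, then $1-\beta\ge\ell^{-2}$, and so

$$
x-\beta\ge\tfrac12\ell^{-2}\ \text{ on }[0,4\ell^3],\qquad u(4\ell^3)\ge N^2. \tag{A8}
$$

Suppose that $Q(T)\le N^{11/12}$. Equation (A8) then forces $\varepsilon\ge\ell^{-6}$. By Eq. (A1), both $J$ and $\bar J$ are at most $(N+1)e^{-\ell^2}$ after time $T$. On $[0,T]$, Eq. (A6) gives $|J-\bar J|\lesssim N^{-1/12}Q(T)$ and $\max J\ge Q(T)/2$. This proves Eq. (7) in this case.

## Appendix B: Nonlinear stage

Now suppose that $Q(T)>N^{11/12}$. Then $\varepsilon,\beta\le1$, because $\varepsilon>1$ implies $xu\le1$ and $\beta>1$ implies $u\le1+\tau$. Applying Eq. (A6) when $Q$ first reaches $N^{11/12}$ gives $\sup J\ge N^{11/12}/2$. It therefore suffices to prove

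$$
|J-\bar J|/N\lesssim N^{-1/6}\quad\text{at all times}. \tag{B1}
$$

Let $\tau_1\le T$ be the first time at which $u=N^{1/3}$. Before $\tau_1$, both $J$ and $\bar J$ are at most $2N^{1/3}$. We compare both with a common family of orbits after $\tau_1$.

### 1. Reference orbits

For an integer $1\le q\le N^{1/2}$, solve

$$
\dot S=-S(e^V+\varepsilon),\qquad \dot V=S-\beta,
$$

with $S(\tau_1)=x(\tau_1)$ and $V(\tau_1)=\ln(q/N)$. Put $j=j_q=Se^V$. For $q>N^{1/2}$, set $j_q=0$.

Since $S+e^V$ is nonincreasing, $e^V\le2$ and $j\le1$. Since $S$ decreases, $V$ is concave.

*The function $j$ increases on at most one interval.* Its logarithmic derivative is $S-\beta-e^V-\varepsilon$. At any zero of this expression, $S>\beta$, so its derivative $-S(e^V+\varepsilon)-e^V(S-\beta)$ is negative there.

Let $\tau_2\ge\tau_1$ be the first time at which $S\le N^{-1/6}$ or $V\le V(\tau_1)-1$. We claim that

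$$
\tau_2-\tau_1\le T. \tag{B2}
$$

For $\varepsilon\ge\ell^{-6}$ this follows from $S\le x$. Otherwise, use the classical Lotka–Volterra first integral

$$
\phi(S)+e^V+\varepsilon V=\text{const},\qquad \phi(S)=\int_\beta^S\left(1-\frac\beta y\right)dy\ge0. \tag{B3}
$$

By Eq. (A8), $\phi(S(\tau_1))\ge[S(\tau_1)-\beta]^2/2\ge\ell^{-4}/8$. Also $\varepsilon[V-V(\tau_1)]\le2\ell^{-5}$. Hence $\phi(S)+e^V\ge\ell^{-4}/10$.

Before $\tau_2$, we have $S>N^{-1/6}$ and thus $\phi(S)\le\ell|S-\beta|$. It follows that

$$
|\dot V|+|\dot S/S|\ge|S-\beta|+e^V\ge\ell^{-5}/10.
$$

The concave function $V$ and the monotone function $\ln S$ have combined total variation at most $3\ell$ before $\tau_2$. Therefore $\tau_2-\tau_1\le30\ell^6$, which proves Eq. (B2).

### 2. Stability

Let a right-continuous path $(s,v)$, with $0\le s\le1$, satisfy

$$
\begin{aligned}
s(\tau)&=S(\tau_1)-\int_{\tau_1}^\tau s(e^v+\varepsilon)\,d\tau'+\delta_s(\tau),\\
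v(\tau)&=V(\tau_1)+\int_{\tau_1}^\tau(s-\beta)\,d\tau'+\delta_v(\tau)
\end{aligned} \tag{B4}
$$

on $[\tau_1,\tau_*]$, where $\tau_*\le\tau_2$. If $|\delta_s|,|\delta_v|\le\rho$ there, with $0<\rho\le T^{-7}$, we claim that

$$
|s-S|+|v-V|\le T^4\rho\quad\text{on }[\tau_1,\tau_*]. \tag{B5}
$$

Errors thus grow only as a power of $T$, whereas a direct Grönwall bound would be exponential.

To prove this, set $X=s-S-\delta_s$ and $Z=v-V-\delta_v$. These functions are absolutely continuous and vanish at $\tau_1$. While $|X|+|Z|\le1$, Taylor expansion gives

$$
\dot X=-(e^V+\varepsilon)X-jZ+R,\qquad \dot Z=X+\delta_s,
$$

with $|R|\le C(\rho+X^2+Z^2)$. This is a forced, damped oscillator. Define $\Omega^2=j+T^{-2}$ and $\mathcal E=X^2+\Omega^2Z^2$. Dropping the damping term and using $2|XZ|\le T\mathcal E$, we find

$$
\dot{\mathcal E}\le\left[\frac1T+\frac{(dj/d\tau)_+}{\Omega^2}\right]\mathcal E+2\sqrt{\mathcal E}\,(|R|+2\rho),
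$$

where the subscript denotes the positive part. Because $j\le1$ rises at most once, the bracket integrates to at most $1+\ln(1+T^2)$. Grönwall's inequality now gives

$$
\sqrt{\mathcal E}\le CT\int_{\tau_1}^\tau(|R|+2\rho)\,d\tau'.
$$

Since $|X|+|Z|\le2T\sqrt{\mathcal E}$, the running maximum $D$ of $|X|+|Z|$ obeys

$$
D\le C_1T^3(\rho+D^2)
$$

with an absolute constant $C_1$. The continuous function $D$ starts at zero. It cannot reach $2C_1T^3\rho$, since at that value $D^2<\rho$ and the inequality fails. This proves Eq. (B5).

### 3. The Markov chain

Condition on the state at $\tau_1$, with $\kappa(\tau_1)=q\le N^{1/2}$, and put $v=\ln(\kappa/N)$. Let $\tau_*$ be the earlier of $\tau_2$ and the first time at which $|v-V|\ge1$. Before $\tau_*$ we have $\kappa\ge q/e^2$.

The chain satisfies Eq. (B4). The term $\delta_s$ is $s(\tau_1)-x(\tau_1)$ plus a martingale of variance at most $1/N$. The drift of $v$ is

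$$
s\kappa\ln(1+1/\kappa)+\beta(\kappa-1)\ln(1-1/\kappa),
$$

where the second term is zero at $\kappa=1$. This differs from $s-\beta$ by at most $2/\kappa$, and the variance rate of $v$ is at most $3/\kappa$. Let $\rho$ be the supremum of $|\delta_s|$ and $|\delta_v|$ up to $\tau_*$. Doob's inequality bounds its conditional mean:

$$
\mathbb E\rho\lesssim|s(\tau_1)-x(\tau_1)|+q^{-1/2}.
$$

The event $\rho>T^{-7}$ has probability at most $T^7\mathbb E\rho$, and on it we use $s\kappa/N\le2$. On its complement, Eq. (B5) forces $\tau_*=\tau_2$ and gives $|s\kappa/N-j_q|\lesssim\rho$ up to $\tau_2$. For later times there are two cases.

- If $S(\tau_2)\le N^{-1/6}$, monotonicity of $s$ and $S$ gives $s\kappa/N+j_q\lesssim\rho+N^{-1/6}$.
- Otherwise $V(\tau_2)=V(\tau_1)-1$. Concavity and Eq. (B2) give $S(\tau_2)\le\beta-1/T$. Then $\kappa(\tau_2)\le q$, and $s\le\beta-1/(2T)$ at all later times. By Eq. (A2), the conditional mean of $\kappa$ stays below $q+2T$. Also $j_q\le q/N$.

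In all cases, the conditional mean of $s\kappa/N$ differs from $j_q$ by

$$
\lesssim|s(\tau_1)-x(\tau_1)|+q^{-1/2}+N^{-1/6}.
$$

We now average over the state at $\tau_1$, using Eqs. (A3) and (A7) with $U=N^{1/3}$. Under $\pi$, both the mean of $q^{-1/2}$ and the probability of $q>N^{1/2}$ are $O(N^{-1/6})$. Thus

$$
\Big|\frac JN-\sum_q\pi_qj_q\Big|\lesssim N^{-1/6},\qquad\tau\ge\tau_1. \tag{B6}
$$

### 4. The seeded trajectories

Define $\vartheta$ by $e^{-\vartheta}=1-N^{-1/3}$, and let $q(w)=1+\lfloor w/\vartheta\rfloor$. Under the measure $e^{-w}dw$, this integer has exactly the law $\pi$.

For $N^{-1/6}\le w\le\ell$, we have $q(w)=wN^{1/3}[1+O(N^{-1/6})]\le N^{1/2}$. Compare $(s_w,\ln(\kappa_w/N))$ with the reference orbit for $q(w)$, stopping as above. By Eq. (A5), the initial mismatch is $\lesssim N^{-1/6}$. The only further forcing is the drift $\beta w/\kappa_w\le e^2w/q(w)\lesssim N^{-1/3}$. Hence Eq. (B4) holds with $\rho\lesssim N^{-1/6}$.

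Equation (B5) and the same two cases after $\tau_2$, now with $\kappa_w\le q+2Tw$ in the second, give

$$
|s_w\kappa_w/N-j_{q(w)}|\lesssim N^{-1/6}.
$$

The remaining values of $w$ contribute $O(N^{-1/6})$ to the average, since $s_w\kappa_w/N\le1+w/N$. Thus $\bar J$ also satisfies Eq. (B6). This proves Eq. (B1) and completes the proof of Eq. (7).

## Appendix C: Scaling laws for large particle number

Condition (6) holds in the limits of Sec. IV A. Write $u=Ae^\Lambda$, where

$$
\Lambda=\int_0^\tau(x-\beta)\,d\tau',\qquad A=1+\beta\int_0^\tau e^{-\Lambda}d\tau'.
$$

With $\phi$ as in Eq. (B3),

$$
\varepsilon\Lambda=1-x+\beta\ln x=h(\beta)-\phi(x). \tag{C1}
$$

Let $\tau_\beta$ be the time at which $x=\beta$, or infinity if there is none. For $\beta>0$, concavity gives $\Lambda\ge\tau h(\beta)/\ln(1/\beta)$ on $[0,\tau_\beta]$. For $\beta=0$, we have $A=1$. Hence $A$ is bounded on this interval, and

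$$
A(\tau)\to\frac1{1-\beta_0}\quad\text{whenever }\tau\to\infty\text{ with }\tau\le\tau_\beta. \tag{C2}
$$

For $\beta_0>0$ this follows by dominated convergence. For $\beta_0=0$ it follows from $A-1\le\beta\ln(1/\beta)/h(\beta)$.

### 1. Loss-dominated regime

The function $xe^\Lambda$ is maximal at $x=\beta+\varepsilon$, with value $e^{h(\beta+\varepsilon)/\varepsilon}$. The corresponding time diverges and precedes both $\tau_\beta$ and $T$. After $\tau_\beta$ we have $\dot u\le x$, so $xu$ can gain at most $1/\varepsilon$, which is negligible. Therefore

$$
Q(T)\sim\frac{e^{h(\beta+\varepsilon)/\varepsilon}}{1-\beta_0}=N^{h(\beta_0)/g+o(1)}.
$$

The exponent is below one. Equations (A1) and (A6) give $\sup J\sim Q(T)$, which is Eq. (11).

### 2. Quadratic regime and critical line

Set $\gamma=1$ in the quadratic regime and $\gamma=\varepsilon\ln(1/\varepsilon)$ on the critical line. Let $\tau_0$ be the first time at which $u=\gamma N$, and write $x_0=x(\tau_0)$ and $\lambda=x_0-\beta$. Equation (C1) shows that $\tau_0<\tau_\beta$ and gives:

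- in the quadratic regime, $x_0\to s_0$;
- on the critical line, $\phi(x_0)=\varepsilon\ln(A/\gamma)\sim\gamma$, so that $\lambda^2\sim2\beta\gamma$.

In both cases, $\varepsilon/\lambda^2\to0$ and $x_0\gamma/\lambda^2$ has a limit $\mu\in(0,\infty)$. Also $\lambda\tau_0\ge\lambda\ln(\gamma N)\to\infty$. Let $b=\lim\beta/x_0$, which equals $\beta_0/s_0$ and $1$, respectively.

Introduce

$$
\eta=\lambda(\tau-\tau_0),\qquad\sigma=\frac{s_w-\beta}\lambda,\qquad Y=\frac{x_0\kappa_w}{N\lambda^2}.
$$

Equation (4) becomes

$$
\frac{d\sigma}{d\eta}=-\frac{\beta+\lambda\sigma}{x_0}Y-\frac{\varepsilon s_w}{\lambda^2},\qquad
\frac{dY}{d\eta}=\sigma Y+\frac{x_0\beta w}{N\lambda^3},
$$

which converges to Eq. (8) for fixed $w$.

*Identification of the limit.* For $\tau\le\tau_0$ we have $\dot u\ge\lambda u$, and so $u\le\gamma Ne^\eta$. At fixed $\eta\le0$, Eq. (C2) and $\varepsilon/\lambda^2\to0$ give $(x-\beta)/\lambda\to1$ and $u/(\gamma N)\to e^\eta$. By Eq. (A5), subsequential limits exist, and each satisfies

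$$
|\sigma-1|+\left|\frac{Y}{\mu we^\eta}-1\right|\le Cwe^\eta,\qquad\eta\le0.
$$

This determines the solution of Eq. (8) uniquely. Its orbit is

$$
Y=\int_\sigma^1\frac{y\,dy}{b+(1-b)y},
$$

and the asymptotics of $Y$ fix the time origin. Thus, locally uniformly in $\eta$,

$$
\frac{s_w\kappa_w}{N\lambda^2}\to p_b(\eta+\ln\mu w). \tag{C3}
$$

*Uniformity in time.* For $\eta\le0$, the left side is at most $Cwe^\eta$. As $\eta\to\infty$, the limiting orbit has $Y\to0$. If $b=0$, it also has $\sigma\to0$, so $s_w$ becomes small and remains small. If $b>0$, then $\sigma$ tends to a negative value. Since $\sigma$ is nonincreasing at finite $N$, we eventually have $dY/d\eta\le-\delta Y+o(1)$ for some $\delta>0$, and $Y$ remains small. Hence Eq. (C3) holds uniformly in time.

*Domination in $w$.* In the quadratic regime, $s_w\kappa_w/N\le1+w$ suffices. On the critical line, $\kappa_w/N\le\gamma w$ up to $\tau_0$. Afterwards, while $s_w\ge\beta$,

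$$
\frac d{d\tau}\left[\phi(s_w)+\frac{\kappa_w}N\right]=-\varepsilon(s_w-\beta)+\frac{\beta w}N\le\frac{s_ww}N,
$$

and initially $\phi(s_w)\le\phi(x_0)\le2\gamma$. Once $s_w<\beta$, we have $\dot\kappa_w\le s_ww$. Since $\int s_w\,d\tau\le1/\varepsilon$,

$$
\frac{\kappa_w}N\le2\gamma+\gamma w+\frac w{N\varepsilon}\le C\lambda^2(1+w).
$$

Dominated convergence and Eq. (7) now give $I_{\max}\sim c(b)\lambda^2\Gamma N^2$. Inserting the two values of $b$ and $\lambda$ proves Eqs. (9) and (10).

## Appendix D: Strong loss

Since $s\le1$ and $\kappa\ge1$,

$$
\mathcal L(s\kappa)=s\kappa\left[s-\frac{\kappa+1}N-\varepsilon\right]-\beta s(\kappa-1)\le\left(1-\frac2N-\varepsilon\right)s\kappa.
$$

Equality holds in the initial state. This proves Eq. (13).

For $\beta>1$, Eq. (A2) gives $J\le\mathbb E\kappa\le\beta/(\beta-1)$. Conversely, at fixed $\tau$ and with $\varepsilon\to0$, Eq. (A6) gives

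$$
J\to\frac{\beta-e^{-(\beta-1)\tau}}{\beta-1}.
$$

Taking $\tau$ large proves Eq. (14).

Now let $\beta=1$ and $\varepsilon=0$. Then $x=1$, $u=1+\tau$, and

$$
\frac{d\,\mathbb E\kappa}{d\tau}=1-\mathbb E[(1-s)\kappa].
$$

*Lower bound.* Because $s\le1$, Eq. (A2) gives $\|\kappa\|\le\sqrt2\,u$ at all times. With Eq. (A3),

$$
\mathbb E[(1-s)\kappa]\le u^3/N+\sqrt2\,uN^{-1/2}.
$$

Integration yields $\mathbb E\kappa\ge u-u^4/(4N)-u^2N^{-1/2}$. At $u=N^{1/3}$, we obtain $J=\mathbb E\kappa-\mathbb E[(1-s)\kappa]\ge[\frac34-o(1)]N^{1/3}$.

*Upper bound.* With $\alpha=N^{-1/3}$,

$$
\frac{d\,\mathbb E\kappa}{d\tau}\le1-\alpha\,\mathbb E\kappa+\mathbb E[(\alpha-1+s)_+\kappa].
$$

After $n$ emissions, $1-s=n/N$. While $s>1-\alpha$, emissions occur at rate at least $(1-\alpha)\kappa$. The integral of the last term over all times is therefore at most

$$
\frac1{1-\alpha}\sum_{n\ge0}\left(\alpha-\frac nN\right)_+=\left[\tfrac12+o(1)\right]N^{1/3}.
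$$

Hence $J\le\mathbb E\kappa\le1/\alpha+[\frac12+o(1)]N^{1/3}$, which completes the proof of Eq. (15).

## Appendix E: Equal loss rates

For $\beta=\varepsilon$, Eq. (4) gives $s_w+(\kappa_w-w)/N=x$. The ratio $\omega=(\kappa_w-w)/(Ns_w)$ satisfies $\omega(0)=0$ and

$$
\dot\omega=x\omega+\frac wN(1+\omega),\qquad
s_w\kappa_w=\frac{Nx^2\omega}{(1+\omega)^2}+\frac{xw}{1+\omega}.
$$

Since $\dot z=xz+1/N$ and $z(0)=0$, we have $wz\le\omega\le wz\,e^{w\tau/N}$. Replacing $\omega$ by $wz$ thus changes each term of $s_w\kappa_w$ by a factor between $e^{-w\tau/N}$ and $e^{w\tau/N}$.

For $\tau\le T$ and $w\le\ell^2$, the relative change is $\lesssim1/N$. The range $w>\ell^2$ contributes $O(1/N)$ to the average. For $\tau>T$, either $\varepsilon\ge\ell^{-6}$ and $x\le e^{-\ell^2}$, or

$$
z\ge N^{-1}\exp\int_1^{\ell^6}x\,d\tau'\ge N^4.
$$

In either case both averages are $O(1/N)$, where in the second case we use $\omega/(1+\omega)^2\le\omega^{-1/2}$. Together with Eq. (7) and $\sup J\ge1$, this proves Eq. (16).

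For the crossovers, write

$$
z=\frac BN\exp\int_0^\tau x\,d\tau',\qquad B=\int_0^\tau\exp\left(-\int_0^{\tau'}x\,d\tau''\right)d\tau', \tag{E1}
$$

where $\int_0^\tau x\,d\tau'=a(1-x)$. In both crossovers, times beyond $T$ are negligible by Eq. (A1).

For $a=\ell+y$ and $\xi=ax$, we have $z=Be^{y-\xi}$. The integrand of $B$ is at most $e^{-\tau'/2}$ for $\tau'\le a$ and at most $e^{-a/2}$ afterwards. Hence $B$ is bounded on $[0,T]$ and tends to one uniformly on $[a,T]$. Times $\tau<a$ are negligible because $\xi\ge a/e$ and $F(z)\le z$. The second term of Eq. (16) is at most $\Gamma N$. This proves Eq. (17).

For fixed $a$, we have $Nz=ae^{-ax}\int_x^1e^{a\xi}d\xi/\xi$, so $z\to0$ uniformly on $[0,T]$. Using $F(z)=z+O(z^2)$ in Eq. (16) proves Eq. (18).

## Appendix F: Averaging over the initial particle number

Put $L=\ln\bar N$ and $\theta=1/\nu_t$, so that $x=1-g\theta$. Each sector has peak at most $\Gamma N^2$. Summing Eq. (16) with the assumed bound on $P_N$ therefore gives

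$$
\frac{L\,I(t)}{\Gamma\bar N^2}=Lx^2\sum_{N\ge1}P_N\,\nu^2F(z_N)+o(1), \tag{F1}
$$

uniformly in time. By Eq. (E1),

$$
z_N=\frac B\nu e^{L(\nu\theta-1)},\qquad
B=\int_0^\theta\frac{\nu Le^{-\nu L\theta'}}{1-g\theta'}\,d\theta',
$$

so that $1-e^{-\nu L\theta}\le B\le1/x$.

Since $F(z)\le z$, the terms with $\nu\theta\le1/2$ contribute $O(L\bar N^{-1/2})$. For the other terms, $B\ge1/2$. The bound $F(z)\le C\min(z^{1/2},z^{-1/2})$ then gives

$$
x^2F(z_N)\le Cx^{3/2}(\nu^{1/2}+\nu^{-1/2})\,e^{-L|\nu\theta-1|/2}. \tag{F2}
$$

For $\nu>1/(2\theta)$, we have $\nu^2(\nu^{1/2}+\nu^{-1/2})(1+\nu)^{-5}\le C\min(1,\theta^{5/2})$. In addition,

$$
\frac L{\bar N}\sum_Ne^{-L|\nu\theta-1|/2}\le\frac4\theta+\frac L{\bar N}.
$$

The right side of Eq. (F1) is thus at most $Cx^{3/2}\min(\theta^{-1},\theta^{3/2})+o(1)$. The claimed limit obeys the same bound. Both are uniformly small when $\theta$, $1/\theta$, or $x$ is small. It remains to consider $\theta$ in a compact subset of $(0,1/g)$, with $1/g=\infty$ for $g=0$.

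Substitute $\nu=(1+\xi/L)/\theta$. For bounded $\xi$, we have $B\to1$ and $z_N\to\theta e^\xi$ uniformly. Equation (F1) is a Riemann sum in $\xi$ with spacing $L\theta/\bar N\to0$, and Eq. (F2) dominates its summand by $Ce^{-|\xi|/2}$. It therefore converges uniformly to

$$
\frac{x^2f(1/\theta)}{\theta^3}\int_{-\infty}^\infty F(\theta e^\xi)\,d\xi=\nu_t(\nu_t-g)^2f(\nu_t),
$$

where $\int_0^\infty F(z)\,dz/z=1$ follows from Eq. (3). This proves Eq. (19).
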